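# Excursions away from a closed set for Markov processes indexed by Lévy trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the excursion theorem of Abraham and Le Gall to any Hunt process indexed by any compact Lévy tree, and to excursions away from any closed set of regular points. Each excursion carries a boundary measure. These measures are jumps of the local time exit process, and the excursions are independent given their boundary data and genealogy. For a point at which the motion spends no time, we also reconstruct the tree-indexed process from its Poisson process of excursions.

## 1. Known results and what is new

Abraham and Le Gall [AL] study linear Brownian motion indexed by the Brownian tree. They show that the boundary sizes of the excursions away from 0 are the jumps of the local time exit process $\mathcal X$, a continuous-state branching process (CSBP) with mechanism $\sqrt{8/3}\,\theta^{3/2}$. Their main theorem says that, given $\mathcal X$, the excursions are independent, each distributed as the excursion measure conditioned on its boundary size.

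The strongest extension I know is due to Riera and Rosales-Ortiz [RR1, RR2]. They treat Lévy trees and a *continuous* motion, under a regularity condition that makes the snake continuous. They remove a *single point*, which is regular, instantaneous and recurrent, and at which the motion spends no time. They prove that the excursions form a Poisson process in contour order. They also prove that the tree coded by the local time is a Lévy tree, given which the excursions with positive boundary size are independent. Excursions away from one level in a different model, self-similar Markov trees, are studied in [BRR].

This paper goes further in three ways.

1. **Sets replace points** (Theorem 1). Boundary sizes become boundary measures. This covers linear Brownian motion away from any nonempty closed set, and Brownian motion in higher dimensions away from a closed smooth hypersurface.
2. **The motion may jump** (Theorems 1 and 2). It may also be transient or sticky, and no condition links it to the tree.
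3. **Reconstruction** (Theorem 2(c)). The excursion process determines the tree, its order and its labels. In [RR1], reconstruction is described as out of reach for the Brownian case. I know of no published proof, although I have not been able to check whether Rosales-Ortiz's thesis treats continuous cases.

I do not address the description in [RR1, RR2] of the height process of the tree coded by the local time.

The proof rests on two identities for spine measures and an $L^2$ construction of exit measures. Conditional independence then follows by resampling one excursion at a time.

Several ideas are borrowed. The definition of the excursion measure, the form of the exit formula (12), and the link between boundary sizes and genealogy come from [RR2]. Exit measures and the special Markov property for continuous snakes are in [LG, RR1]. Measuring a boundary by the mass near it, and recovering a clock by counting, are in [AL]. Branching mechanisms obtained by subordination go back to [BLL].

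## 2. Setting and results

"Measurable" means universally measurable. Convergence in measure is meant on sets of finite measure, and limits in measure are chosen jointly measurable in their parameters. We write $|\mu|$ for the mass of $\mu$. A term containing $\xi_S$ is zero when $S=\infty$.

### The motion

Let $(\xi,P_y)$ be a Hunt process with Borel semigroup on a Polish space $E$. Thus $\xi$ is càdlàg, strong Markov and quasi-left-continuous. A cemetery counts as an ordinary state. Write $\xi_{<t}$ for the path on $[0,t)$.

Let $F\subset E$ be closed and nonempty, and let $T=\inf\{t>0:\xi_t\in F\}$. Our only assumption is
$$P_y(T=0)=1\qquad\text{for all }y\in F.$$

Let $M$ be the closure of $\{t:\xi_t\in F\}$, and $G$ the set of positive left endpoints of its gaps. We use the classical predictable exit system [M; KM; B, Ch. VII]. It consists of a continuous additive functional $L$ with bounded 1-potential and $\operatorname{supp}dL=M$, and a kernel $(n_y)_{y\in F}$, such that
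$$E_x\sum_{g\in G}f(\xi_{<g},\xi_{g+\cdot})=E_x\int_0^\infty n_{\xi_t}\big(f(\xi_{<t},\cdot)\big)\,dL_t\qquad(f\ge0).\tag{1}$$
We have $n_y(T=0)=0$ and $n_y(1\wedge T)<\infty$. Under $n_y$, the path is strong Markov at positive times with the semigroup of $\xi$. It is not stopped at $T$, and $L$ starts to grow at $T$.

Put $\tau_r=\inf\{t:L_t>r\}$, so that $\tau_0=T$. The following pairs $(P,r)$ are called *admissible*:

- $(P_y,r)$ with $r>0$;
- $(P_y,0)$ with $y\notin F$;
- $(n_y,0)$ with $y\in F$.

In each case $\tau_r>0$ $P$-a.e. and $P(1\wedge\tau_r)<\infty$.

### Labelled trees

Let $\psi$ be a critical or subcritical branching mechanism with $\int^\infty d\theta/\psi(\theta)<\infty$, and put $\alpha=\psi'(0+)$. Let $N(dh)$ be the excursion measure of its continuous height process [DL1]. The duration $\sigma$ of $h$ is the mass of the tree coded by $h$.

A *labelled tree* is a pair $\omega=(h,W)$, where the paths $W_s:[0,h(s))\to E$ are càdlàg and $W_s=W_{s'}$ below height $\min_{[s,s']}h$. It is determined by $h$ and the paths at rational $s$, so labelled trees form a standard Borel space.

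For $P=P_y$ or $n_y$, define $\mathbb N^P$ as follows. Sample $h$ under $N$ and take a dense sequence of times in $(0,\sigma)$. Label the first branch according to $P$. Label each later branch by running $\xi$ independently from the point where it leaves the earlier ones. By the Markov property, the result does not depend on the sequence. Write $\mathbb N_y=\mathbb N^{P_y}$.

A *subtree* is a component $I=(a_I,b_I)$ of $\{h>t_I\}$ for some $t_I>0$. Let $\omega_I$ be the labelled tree it codes, with heights shifted by $t_I$. Let $\omega^I$ be the labelled tree left after deleting the time interval $I$.

For $r\ge0$, let $C_r$ be the set of $s$ such that $\tau_r$ does not occur along $W_s$. Its complement is a disjoint union of subtrees $I$, along whose paths $\tau_r=t_I$. We call these the *cut subtrees* and put $\Pi_r=\sum\delta_{\omega_I}$.

The *truncation* $\mathrm{tr}_r\omega$ is $\omega$ time-changed by the right-continuous inverse of $s\mapsto\mathrm{Leb}(C_r\cap[0,s])$. Lemma 4 shows that it is a labelled tree.

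For bounded measurable $\varphi$ on $F$, put
$$\mathcal X_r^k(\varphi)=k\int_{C_r}E_{\widehat W_s}\big[e^{-k\tau_\rho}\varphi(\xi_{\tau_\rho})\big]\Big|_{\rho=r-L(W_s)}\,ds.\tag{2}$$
Here $L(W_s)$ is the total local time of $W_s$, and $\widehat W_s=W_s(h(s)-)$ exists for a.e. $s$.

### Excursions

A *debut* is a subtree $I$ such that $t_I\in G(W_s)$ for one, hence every, $s\in I$. Its excursion, starting point, local time and trace path are
$$e_I=\mathrm{tr}_0\omega_I,\qquad y_I=W_s(t_I-)\in F,\qquad \ell_I=L_{t_I}(W_s),\qquad \gamma_I=(W_s(\tau_r))_{r<\ell_I}.$$
The *excursion measure* $\mathbb N_y^*$ is the image of $\mathbb N^{n_y}$ under $\mathrm{tr}_0$.

**Theorem 1.** *Let $x\in F$.*

**(a)** *For each admissible $(P,r)$ there is a finite random measure $\mathcal X_r$ on $F$, a function of $\mathrm{tr}_r\omega$, such that $\mathcal X_r^k(\varphi)\to\mathcal X_r(\varphi)$ in $\mathbb N^P$-measure as $k\to\infty$. In particular, under $\mathbb N_y^*$ the excursion has a boundary measure $\mathcal Z:=\mathcal X_0$. Summing over debuts,*
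$$\mathbb N_x\sum_I\Phi(\ell_I,y_I,e_I)=E_x\int_0^\infty e^{-\alpha t}\,\mathbb N^*_{\xi_t}\big(\Phi(L_t,\xi_t,\cdot)\big)\,dL_t.\tag{3}$$

**(b)** *Write $\mathcal Z_I$ for the boundary measure of $e_I$. Then $\mathbb N_x$-a.e. the $\ell_I$ are distinct and $\sum_I|\mathcal Z_I|^2<\infty$. For bounded continuous $f$, the process $(\mathcal X_r(f))_{r>0}$ has a càdlàg version, whose jump at $\ell_I$ is $\mathcal Z_I(f)$. If $\xi$ spends no time in $F$, it has no other jumps.*

**(c)** *List the debuts with $\mathcal Z_I\ne0$ as $I_1,I_2,\dots$ by decreasing $|\mathcal Z_I|$, breaking ties by $\ell_I$. Let $\ell_{jk}$ be the local time at the last common ancestor of the roots of $I_j$ and $I_k$. Let $\mathcal G$ be generated by $(\mathcal X_r)_{r>0}$, the list $(\ell_{I_k},y_{I_k},\gamma_{I_k},\mathcal Z_{I_k})_k$ and the array $(\ell_{jk})$. Then $\mathbb N_x$ is σ-finite on $\mathcal G$, and given $\mathcal G$:*

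- *the $e_{I_k}$ are independent, with laws $\mathbb N^*_{y_{I_k}}(\,\cdot\mid\mathcal Z=\mathcal Z_{I_k})$;*
- *independently of them, the triples $(\ell_I,y_I,e_I)$ with $\mathcal Z_I=0$ form a Poisson measure with intensity $dr\,\mathcal X_r(dy)\,\mathbb N_y^*(de;\mathcal Z=0)$.*

Now take $F=\{x\}$ and assume $n=n_x\neq0$. Identify measures on $F$ with their masses, and write $Z=\mathcal Z$ and $\mathbb N^*=\mathbb N_x^*$. Let $\mathsf d\ge0$ be the constant with $\int_0^t1_{\{\xi_s=x\}}ds=\mathsf dL_t$.

A *Poisson forest* is a Poisson measure $\sum\delta_{(z_i,\omega_i)}$ with intensity $dz\otimes\mathbb N_x$. We call $z_i$ the *index* of $\omega_i$. The *contour order* on debuts is the lexicographic order of $(z_i,a_I)$.

**Theorem 2.** *Let $F=\{x\}$.*

**(a)** *Theorem 1(c) remains true when the contour order of the $I_k$ is added to $\mathcal G$. The process $\mathcal X$ has the transition kernels of the CSBP with mechanism*
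$$\tilde\psi(\theta)=\mathsf d\,\psi(\theta)+\tilde\alpha\theta+\mathbb N^*(e^{-\theta Z}-1+\theta Z),\qquad\tilde\alpha=n\big(1-e^{-\alpha T}1_{\{T<\infty\}}\big).\tag{4}$$

**(b)** *In a Poisson forest on $\mathbb R_+$, the limits*
$$A_I=\lim_{\varepsilon\to0}\frac{\#\{J\text{ before }I:\ \sigma(e_J)>\varepsilon\}}{\mathbb N^*(\sigma>\varepsilon)}\tag{5}$$
*exist a.s. and increase strictly in contour order. The measure $\mathcal E=\sum_I\delta_{(A_I,e_I)}$ is Poisson with intensity $da\otimes\mathbb N^*$.*

**(c)** *If $\mathsf d=0$, the forest is a.s. a measurable function of $\mathcal E$.*

When $F=\{x\}$ and $\mathsf d=0$, the conditional laws in Theorem 1(c) depend only on $\mathcal X$. They therefore also hold given $\mathcal X$ alone. For Brownian motion and $\psi(\theta)=2\theta^2$, this is the main theorem of [AL].

**Example.** Let $\psi(\theta)=\theta^\beta$ and let $\xi$ be strictly $\nu$-stable on $\mathbb R$, with $\beta,\nu\in(1,2]$ and $x=0$. Multiply heights by $\lambda$, labels by $\lambda^{1/\nu}$ and masses by $\lambda^{\beta/(\beta-1)}$. This maps $\mathbb N^*$ to $\lambda^{1/(\beta-1)+1-1/\nu}\mathbb N^*$, and by (2) it multiplies $Z$ by $\lambda^{1/(\beta-1)}$. Since $\mathsf d=\tilde\alpha=0$, we get
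$$\tilde\psi(\theta)=C\,\theta^{1+(\beta-1)(1-1/\nu)}.$$

## 3. Spine identities

We use Mecke's theorem [LP, Thm 4.1]. A point process $\Pi$ is Poisson with σ-finite intensity $\mu$ if and only if
$$E\sum_{p\in\Pi}f(p,\Pi-\delta_p)=\int\mu(dp)\,Ef(p,\Pi)\qquad\text{for all }f\ge0.$$

We also use the following facts about the local times $\lambda^a(ds)$ of $h$ [DL1, §1.3; DL2, §§3–4].

* **(T1)** On $[0,\sigma]$, $ds=\int_0^\infty\lambda^a(ds)\,da$, and this measure is carried by leaves. Also $N(1-e^{-\mu\sigma})=\psi^{-1}(\mu)$.
* **(T2)** Given the tree below level $a$, the subtrees above $a$, marked by their positions, form a Poisson measure with intensity $\lambda^a\otimes N$.
* **(T3)** Let $h_i$ be the subtrees grafted on the branch of $s$, at heights $t_i$. For $\Phi\geq0$,
$$N\int\lambda^a(ds)\,e^{-\sum_i\Phi(t_i,h_i)}=\exp\Big(-\int_0^a\psi'\big(N(1-e^{-\Phi(t,\cdot)})\big)\,dt\Big).$$

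For a path $w$ on $[0,|w|)$, define a measure $\mathbb Q_w(d\omega,ds)$ as follows. Sample $(h,s)$ from $N(dh)\lambda^{|w|}(ds)$ and set $W_s=w$. Label the grafted subtrees independently, starting from $w(t_i)$, and call them $\omega_i$. The mass of $\mathbb Q_w$ is $e^{-\alpha|w|}$. By (T1) and (T3),
$$\mathbb N^P\int_0^\sigma\Phi(\omega,s)\,ds=P\int_0^\infty\mathbb Q_{\xi_{<t}}(\Phi)\,dt,\tag{6}$$
$$\mathbb Q_w\big[e^{-\sum_i\Phi(t_i,\omega_i)}\big]=\exp\Big(-\int_0^{|w|}\psi'\big(\mathbb N_{w(t)}(1-e^{-\Phi(t,\cdot)})\big)\,dt\Big).\tag{7}$$

For $0<t<|w|$, let $I(t)$ be the component of $\{h>t\}$ containing $s$. On a subtree above level $t$, the measure $\lambda^{|w|}$ is that subtree's own local time at level $|w|-t$. So (T2) and Mecke's theorem show that, under $\mathbb Q_w$,
$$\big((\omega^{I(t)},a_{I(t)}),\ (\omega_{I(t)},s-a_{I(t)})\big)\quad\text{has distribution}\quad\mathbb Q_{w_{<t}}\otimes\mathbb Q_{w(t+\cdot)}.\tag{8}$$

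To obtain second moments for every $\psi$, we use the equivalent measure $\overline{\mathbb N}{}^P=e^{-\sigma}\mathbb N^P$. Put
$$q=\psi^{-1}(1),\qquad c=\psi'(q)>0,\qquad\kappa=\psi''(q)<\infty.$$
Apply (7) to $\sigma+\eta\Phi$ and differentiate at $\eta=0$. This gives
$$\mathbb Q_w(e^{-\sigma})=e^{-c|w|},\qquad\mathbb Q_w\Big[e^{-\sigma}\sum_i\Phi(t_i,\omega_i)\Big]=\kappa e^{-c|w|}\int_0^{|w|}\overline{\mathbb N}_{w(t)}(\Phi(t,\cdot))\,dt.\tag{9}$$

For a path functional $f\ge0$, let
$$B(f)=\int_0^\sigma f(W_s)\,ds,\qquad U^f_u=P\Big[\int_u^\infty e^{-c(t-u)}f(\xi_{<t})\,dt\,\Big|\,\mathcal F_u\Big],$$
where $(\mathcal F_u)$ is the filtration of $\xi$. By (6), (9) and Fubini's theorem,
$$\overline{\mathbb N}{}^P[B(f)]=P\int_0^\infty e^{-ct}f(\xi_{<t})\,dt,\qquad\overline{\mathbb N}{}^P[B(f)B(g)]=\kappa P\int_0^\infty e^{-cu}U^f_uU^g_u\,du.\tag{10}$$

**Lemma 3.** *Let $(P,r)$ be admissible, $S=\tau_r$, and $\Phi\ge0$. Then*
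$$\mathbb N^P\sum_{I\text{ cut}}\Phi(\omega^I,a_I;\omega_I)=P\big[(\mathbb Q_{\xi_{<S}}\otimes\mathbb N_{\xi_S})(\Phi)\big],\tag{11}$$
$$\mathbb N_x\sum_{I\text{ debut}}\Phi(\omega^I,a_I;\omega_I)=E_x\int_0^\infty(\mathbb Q_{\xi_{<t}}\otimes\mathbb N^{n_{\xi_t}})(\Phi)\,dL_t.\tag{12}$$

*Proof.* For an infinite path $\eta$, let $\Lambda_\eta=\int_0^\infty\sigma^{-1}\mathbb Q_{\eta_{<a}}\,da$, with the marked time forgotten. By (6), $\int P'(d\eta)\Lambda_\eta=\mathbb N^{P'}$ for $P'=P_y$ or $n_y$.

Let $\Gamma=\{S\}\cap(0,\infty)$ for (11). For (12), let $\Gamma=G$ and $P=P_x$. Insert $1=|I|^{-1}\int_I ds$ in the sum, and apply (6) and then (8). The left side becomes
$$P\sum_{t\in\Gamma}\int_t^\infty\mathbb Q_{\xi_{<a}}\Big[\frac{\Phi(\omega^{I(t)},a_{I(t)};\omega_{I(t)})}{|I(t)|}\Big]da=P\sum_{t\in\Gamma}(\mathbb Q_{\xi_{<t}}\otimes\Lambda_{\xi_{t+\cdot}})(\Phi).$$
Now use the strong Markov property for (11), and (1) for (12). ∎

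Formula (3) is a special case of (12).

**Lemma 4.** *Let $(P,r)$ be admissible and $\sigma_r=\mathrm{Leb}(C_r)$. Then $\mathbb N^P$-a.e., $\sigma_r>0$ and $\mathrm{tr}_r\omega$ is a labelled tree coding the part of $\omega$ indexed by $C_r$. Moreover $\mathbb N^P(\sigma_r>\varepsilon)<\infty$ for all $\varepsilon>0$.*

*Proof.* Put $S=\tau_r$. For the first assertion it suffices to show the following: if $s<s'$ lie in $C_r$ and $C_r\cap[s,s']$ is null, then $h(s)=h(s')=\min_{[s,s']}h$.

Fix $h$ and rationals $s_0,t$ with $0<t<h(s_0)$. By (T1), $h$ is monotone on no subinterval of $(0,\sigma)$. So, on either side of the branch of $s_0$, there are subtrees $J_j$ grafted at heights $t_j$ decreasing strictly to $t$. Their own heights $\delta_j$ tend to 0.

Sampling a uniform time in $J_j$ shows that the event $\{S(W_{s_0})>t_j,\ \mathrm{Leb}(C_r\cap J_j)=0\}$ has measure at most $P(t_j<S\le t_j+\delta_j)$. This tends to 0. By Fatou's lemma, a.e. on $\{S(W_{s_0})>t\}$, infinitely many $J_j$ meet $C_r$ in positive measure.

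If $h(s)>\min_{[s,s']}h$, take $t$ between these two values and $s_0$ close to $s$. The $J_j$ on the right eventually lie in $[s,s']$, a contradiction. The argument for $s'$ is symmetric.

For the last assertion, put $c_\mu=\psi'(\psi^{-1}(\mu))$. Subtrees grafted on a branch above its time $S$ do not meet $C_r$. Hence (6) and (7) give, for $0<\mu<1$,
$$\mathbb N^P[\sigma e^{-\mu\sigma}(1-e^{-\sigma_r})]\le P(1-e^{-c_2S})/c_\mu.$$
Integrating over $\mu$ yields $\mathbb N^P[(1-e^{-\sigma})(1-e^{-\sigma_r})]\le qP(1-e^{-c_2S})<\infty$. ∎

## 4. Exit measures and the special Markov property

**Proposition 5.** *Let $(P,r)$ be admissible and $S=\tau_r$.*

**(i)** *There is a finite random measure $\mathcal X_r$, a function of $\mathrm{tr}_r\omega$, with $\mathcal X_r^k(\varphi)\to\mathcal X_r(\varphi)$ in $L^2(\overline{\mathbb N}{}^P)$. Put $H_u^{r,\varphi}=1_{\{u<S\}}P[e^{-c(S-u)}\varphi(\xi_S)\mid\mathcal F_u]$. If $(P,r')$ is also admissible, then*
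$$\overline{\mathbb N}{}^P[\mathcal X_r(\varphi)\mathcal X_{r'}(\varphi')]=\kappa P\int_0^\infty e^{-cu}H_u^{r,\varphi}H_u^{r',\varphi'}du.\tag{13}$$

**(ii)** *For $\Psi,\varphi\ge0$,*
$$\mathbb N^P[\Psi(\omega)\mathcal X_r(\varphi)]=P[\varphi(\xi_S)\,\mathbb Q_{\xi_{<S}}(\Psi)].\tag{14}$$

**(iii)** *Given $\mathrm{tr}_r\omega$, the measure $\Pi_r$ is Poisson with intensity $\int\mathcal X_r(dz)\,\mathbb N_z$.*

**(iv)** *For $r'>0$, $\mathcal X^k_{r+r'}(\varphi)\to\sum_{\omega'\in\Pi_r}\mathcal X_{r'}(\omega')(\varphi)$ in $\mathbb N^P$-measure.*

**(v)** *We have $\mathcal X_r(\omega)=\sum_i\mathcal X_{r-L_{t_i}}(\omega_i)$ a.e. under both $P[\mathbb Q_{\xi_{<S}};S<\infty]$ and $P\int_0^S\mathbb Q_{\xi_{<t}}dt$.*

*Proof.* We may assume $\varphi\geq0$.

(i) By the Markov property, $\mathcal X_r^k(\varphi)=B(f_k)$, where for a.e. $t$
$$f_k(\xi_{<t})=1_{\{t<S\}}P[ke^{-k(S-t)}\varphi(\xi_S)\mid\mathcal F_t].$$
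Therefore
$$U_u^{f_k}=1_{\{u<S\}}P\Big[\varphi(\xi_S)\int_u^Ske^{-k(S-t)}e^{-c(t-u)}dt\,\Big|\,\mathcal F_u\Big].$$
This is bounded by $\|\varphi\|_\infty1_{\{u<S\}}$ and tends to $H_u^{r,\varphi}$. Since $P\int_0^Se^{-cu}du<\infty$, formula (10) shows that the sequence is Cauchy in $L^2$, and gives (13).

The limit is linear and positive in $\varphi$. By (13), it is $L^2$-continuous under bounded pointwise convergence. As $F$ is Polish, it is given by a random measure. Each approximation is a function of $\mathrm{tr}_r\omega$, and hence so is the limit.

(ii) Use as coordinates $\sigma$, $\sigma_r$ and the integrals $\int_0^\sigma e^{-ps}1_D(W_s)\,ds$. Here $p$ is a positive integer and $D$ ranges over a countable generating algebra of path space. These coordinates determine $W_s$ for a.e. $s$, hence $\omega$, so they generate the σ-field. Deleting a subtree $I$ changes each of them by at most $2|I|$.

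Let $\Psi$ be a bounded Lipschitz function of finitely many coordinates that vanishes unless $\sigma\le m$ and $\sigma_r\ge1/m$. By Lemma 4, $e^\sigma\Psi\in L^2(\overline{\mathbb N}{}^P)$. So the left side of (14) is the limit of
$$\mathbb N^P[\Psi\,\mathcal X_r^k(\varphi)]=P\Big[\varphi(\xi_S)\int_0^Ske^{-k(S-t)}\mathbb Q_{\xi_{<t}}(\Psi)\,dt\Big],$$
where we used (6). When $S<\infty$, (8) gives
$$\mathbb Q_{\xi_{<t}}(\Psi)=e^{\alpha(S-t)}\mathbb Q_{\xi_{<S}}[\Psi(\omega^{I(t)})]\longrightarrow\mathbb Q_{\xi_{<S}}(\Psi)\qquad(t\uparrow S),$$
because $|I(t)|\to0$. Also, by (9),
$$|\mathbb Q_w(\Psi)|\le C\,\mathbb Q_w(1-e^{-\sigma})\le C'(1\wedge|w|).$$
Dominated convergence proves (14) for such $\Psi$. A monotone class argument extends it to all $\Psi$ supported on $\{\sigma_r>0\}$.

Neither side charges $\{\sigma_r=0\}$. For the right side, Lemma 4 and (6) give $\mathbb Q_{\xi_{<t}}(\sigma_r=0)=0$ for a.e. $t$. Then use (8) and $\sigma_r(\omega)\ge\sigma_r(\omega^{I(t)})$.

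(iii) By (11) and (14),
$$\mathbb N^P\sum_{I\text{ cut}}\Psi(\omega^I)g(\omega_I)=\mathbb N^P\Big[\Psi(\omega)\int\mathcal X_r(dz)\,\mathbb N_z(g)\Big].$$
Deleting a cut subtree leaves $\mathrm{tr}_r\omega$ unchanged and removes one atom from $\Pi_r$. By Lemma 4 we may condition on $\mathrm{tr}_r\omega$, which determines $\mathcal X_r$. The display is then Mecke's equation for the conditional law of $\Pi_r$.

(iv) For admissible $(P_y,\rho)$, formulas (10) and (14) show that the $\overline{\mathbb N}_y$-mean of $\mathcal X_\rho^k(\varphi)$ tends to that of $\mathcal X_\rho(\varphi)$. All these means are at most $\|\varphi\|_\infty$. By Scheffé's lemma,
$$2\|\varphi\|_\infty\ \ge\ \overline{\mathbb N}_y\big|\mathcal X_\rho^k(\varphi)-\mathcal X_\rho(\varphi)\big|\longrightarrow0.\tag{15}$$
Definition (2) and the strong Markov property give
$$\mathcal X_{r+r'}^k(\varphi)=\mathcal X_r^k(\varphi_k)+\sum_{\omega'\in\Pi_r}\mathcal X_{r'}^k(\omega')(\varphi),\qquad\varphi_k(z)=E_z[e^{-k\tau_{r'}}\varphi(\xi_{\tau_{r'}})].$$
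Since $\varphi_k\to0$ boundedly, the first term tends to 0 in $L^2$ by (10). Under $\overline{\mathbb N}{}^P$, given $\mathrm{tr}_r\omega$, the measure $\Pi_r$ is Poisson with intensity $\int\mathcal X_r(dz)\overline{\mathbb N}_z$. So the sum converges in conditional $L^1$ by (15).

(v) The spine has no mass, so the identity holds with $\mathcal X^k$ in place of $\mathcal X$. The pair $(P_{\xi_t},r-L_t)$ is admissible for a.e. $t<S$, so the right side converges by (9) and (15). The left side converges because, by (14) and (6), the law of $\omega$ under either measure is absolutely continuous with respect to $\mathbb N^P$. ∎

This proves Theorem 1(a). By (iii), (14) and (9),
$$\mathbb N_y^*\big[|\mathcal Z|(1-e^{-q|\mathcal Z|})\big]\le\mathbb N^{n_y}\big[|\mathcal Z|(1-e^{-\sigma})\big]\le n_y(1-e^{-cT})<\infty.\tag{16}$$
Thus the law of $\mathcal Z$ is σ-finite on nonzero measures. We fix a jointly measurable version of $\mathbb N_y^*(\,\cdot\mid\mathcal Z=\cdot\,)$.

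## 5. Proof of Theorem 1(b) and (c)

Let $\mathbb C$ be the measure on pairs $(\omega,I)$ obtained from $\mathbb N_x$ and counting measure on debuts. Let $\Pi_I=\Pi_0(\omega_I)$. The variables $\ell_I,y_I,\gamma_I$ are functions of $(\omega^I,a_I)$. Since $\xi_{t-}=\xi_t$ for $dL$-a.e. $t$, formula (12) and Proposition 5(iii) say the following.

> **(★)** Under $\mathbb C$, given $(\omega^I,a_I)$, the excursion $e_I$ is distributed according to the σ-finite kernel $\mathbb N^*_{y_I}$. Given both, $\Pi_I$ is Poisson with intensity $\int\mathcal Z_I(dz)\,\mathbb N_z$.

Substituting $t=\tau_r$ in (12) and using (14), we also get
$$\mathbb C[\Phi(\omega^I,\ell_I,y_I,e_I)]=\mathbb N_x\int_0^\infty dr\int\mathcal X_r(dy)\,\mathbb N_y^*\big(\Phi(\omega,r,y,\cdot)\big).\tag{17}$$
In particular,
$$\text{the law of }(\omega^I,\ell_I)\text{ is absolutely continuous with respect to }\mathbb N_x\otimes dr.\tag{18}$$

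Split the integral (2) into its parts outside and inside $I$. By (18) and Proposition 5(iv), for each $r>0$, $\mathbb C$-a.e.,
$$\mathcal X_r(\omega)=\mathcal X_r(\omega^I)+1_{\{r>\ell_I\}}\sum_{\omega'\in\Pi_I}\mathcal X_{r-\ell_I}(\omega').\tag{19}$$

We need one structural observation.

> **(★★)** The debuts of $\omega$ other than $I$ are the debuts of $\omega^I$ together with those of the trees in $\Pi_I$. This correspondence preserves starting points and excursions.

Indeed, a debut strictly inside $I$ lies in a cut subtree of $\omega_I$. It is not that whole subtree, because the root label of the latter is regular for $F$. A debut $J$ strictly containing $I$ has $I$ inside one of its cut subtrees, so deleting $I$ does not change $e_J$. Debuts disjoint from $I$ are unaffected.

### Proof of (b)

Of two distinct debuts, one, say $J$, is not contained in the other, $I$. Then $\ell_J$ belongs to a countable set determined by $\omega^I$. By (18), $\ell_I\ne\ell_J$.

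By (12), (9), (13) and (1), for bounded $f$ on $F$,
$$\overline{\mathbb N}_x\sum_I\mathcal Z_I(f)^2=\kappa E_x\int_0^\infty e^{-cu}\big(E_{\xi_u}[e^{-cT}f(\xi_T)]\big)^21_{\{\xi_u\notin F\}}\,du.\tag{20}$$
Taking $f=1$ proves square summability.

*Step 1: martingales.* Put
$$K_rf(y)=E_y[e^{-c\tau_r}f(\xi_{\tau_r})],\qquad Rg(y)=\int_0^\infty K_rg(y)\,dr=E_y\int_0^\infty e^{-ct}g(\xi_t)\,dL_t.$$
By Proposition 5(ii)–(iv),
$$\overline{\mathbb N}_x[\mathcal X_{r+r'}(f)\mid\mathrm{tr}_r\omega]=\mathcal X_r(K_{r'}f).\tag{21}$$

Let $g$ be bounded and $f=Rg$, which is then bounded. By (21), $\mathcal M_r=\mathcal X_r(f)+\int_0^r\mathcal X_l(g)\,dl$ is an $\overline{\mathbb N}_x$-martingale. Since $H_u^{r,f}+\int_0^rH_u^{l,g}dl=1_{\{u<\tau_r\}}f(\xi_u)$, formula (13) gives
$$\overline{\mathbb N}_x[\mathcal M_r^2]=\kappa E_x\int_0^{\tau_r}e^{-cu}f(\xi_u)^2\,du.\tag{22}$$
So $\mathcal M$ is right-continuous in $L^2$. Martingale regularization, applied after time $r_0$ on the finite-measure sets $\{\sigma_{r_0}>\varepsilon\}$, gives a càdlàg version.

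*Step 2: the jumps for $f=Rg$.* By (18), the first term of (19), tested against $f$, has no jump at $\ell_I$.

Given $e_I$, tilt the law of $\Pi_I$ to the equivalent Poisson law with intensity $\int\mathcal Z_I(dz)\overline{\mathbb N}_z$. Then $\sum_{\omega'\in\Pi_I}\mathcal X_\delta(\omega')(f)$ has mean $\mathcal Z_I(K_\delta f)$. By (13), its variance is at most
$$\kappa\|f\|_\infty^2\int\mathcal Z_I(dz)\,E_z\int_0^{\tau_\delta}e^{-cu}du.$$
As $\delta\downarrow0$, the mean tends to $\mathcal Z_I(f)$ and the variance tends to 0, by regularity. Letting rational $r$ approach $\ell_I$ from both sides in (19) shows that the jump at $\ell_I$ is $\mathcal Z_I(f)$.

Suppose that $\xi$ spends no time in $F$. We have $E_y[e^{-cT}f(\xi_T)]=f(y)$. Orthogonality of increments, Fatou's lemma, (22) and (20) give
$$\overline{\mathbb N}_x\sum_{r>0}(\Delta\mathcal M_r)^2\le\sup_r\overline{\mathbb N}_x[\mathcal M_r^2]=\overline{\mathbb N}_x\sum_I\mathcal Z_I(f)^2<\infty.$$
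Hence there are no other jumps.

*Step 3: continuous $f$.* For bounded $f$, let $\|f\|_*=\sup_\rho E_x[e^{-c\tau_\rho}|f|(\xi_{\tau_\rho})]$, the supremum being over bounded stopping times of $(\mathcal F_{\tau_r})$.

Given $0<r_1<\dots<r_m$, set $V_m=|f|$ and $V_j=|f|\vee K_{r_{j+1}-r_j}V_{j+1}$. By (21), $\mathcal X_{r_j}(V_j)$ is a supermartingale dominating $|\mathcal X_{r_j}(f)|$. Its initial mean $K_{r_1}V_1(x)$ is the value of a finite optimal stopping problem, so it is at most $\|f\|_*$. Thus, for any countable set of times,
$$\overline{\mathbb N}_x\big(\sup_r|\mathcal X_r(f)|>\varepsilon\big)\le\|f\|_*/\varepsilon.\tag{23}$$

Now let $f$ be bounded and continuous. The process $J_r=e^{-c\tau_r}f(\xi_{\tau_r})$ is bounded and càdlàg, and tends to 0 at infinity.

It is also quasi-left-continuous. Indeed, let $\rho_j\uparrow\rho$ be bounded stopping times and $S=\lim\tau_{\rho_j}$. On $\{S<\infty\}$ we have $\xi_S=\lim\xi_{\tau_{\rho_j}}\in F$, so $\tau_\rho=S$ by regularity. On $\{S=\infty\}$ we have $J_{\rho_j}\to0=J_\rho$.

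Consequently the jumps of $J$ exceeding any given size have a continuous compensator. This gives Aldous's condition
$$\sup_\rho\,\sup_{u\le\delta}E_x|J_{\rho+u}-J_\rho|\to0\qquad(\delta\to0).$$
Put $f_\delta=\delta^{-1}\int_0^\delta K_uf\,du=R\big((f-K_\delta f)/\delta\big)$. Then $\|f-f_\delta\|_*\to0$, and $f_\delta\to f$ boundedly on $F$. By (23), $\mathcal X_\cdot(f_\delta)$ converges uniformly a.e. along a subsequence to a version of $\mathcal X_\cdot(f)$. The conclusions of Step 2 pass to this limit. ∎

### Proof of (c)

Since $x$ is regular, $\Pi_r\ne0$ for small rational $r$, and then $\mathcal X_r\ne0$ by Proposition 5(iii). Also $\mathbb N_x|\mathcal X_r|\le1$ by (14). So $\mathbb N_x$ is σ-finite on $\mathcal G$.

Let $O_I=(\omega^I,a_I,\mathcal Z_I,\Pi_I)$. By (★), the conditional law of $\Pi_I$ depends on $e_I$ only through $\mathcal Z_I$. Hence, for $\Psi,g\ge0$,
$$\mathbb C[\Psi(O_I)g(e_I);\mathcal Z_I\ne0]=\mathbb C\big[\Psi(O_I)\,\mathbb N^*_{y_I}(g\mid\mathcal Z=\mathcal Z_I);\mathcal Z_I\ne0\big].\tag{24}$$

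By (19), each $\mathcal X_r(\omega)$ is a function of $O_I$. By (★★), so are all the other excursions, with their starting points and boundary measures.

The same holds for local times, trace paths and common ancestors. Inside a tree of $\Pi_I$, one adds $\ell_I$ to local times and prefixes $\gamma_I$ to trace paths. Debuts in two different trees of $\Pi_I$ have their last common ancestor at local time $\ell_I$. Common ancestors with debuts not contained in $I$ are read from $(\omega^I,a_I)$. Finally, the rank of $I$ in the list is a function of $O_I$.

Apply (24) on the event that this rank is $k$. It shows that, under $\mathbb N_x$, the law of $e_{I_k}$ given $\mathcal G$ *and all the $e_{I_j}$ with $j\neq k$* is $\mathbb N^*_{y_{I_k}}(\,\cdot\mid\mathcal Z=\mathcal Z_{I_k})$. These laws are $\mathcal G$-measurable. Replacing the factors of $\prod_{k\le m}g_k(e_{I_k})$ one at a time by their conditional means proves the first assertion.

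If $\mathcal Z_I=0$, then $\Pi_I=0$. By (19) and (★★), deleting $I$ then changes neither the generators of $\mathcal G$ nor the $e_{I_k}$. It removes exactly one atom from $\Xi=\sum_{\mathcal Z_I=0}\delta_{(\ell_I,y_I,e_I)}$. So (17), restricted to $\mathcal Z=0$, is Mecke's equation for $\Xi$ given $\mathcal G$ and $(e_{I_k})_k$, with the stated intensity. ∎

## 6. Proof of Theorem 2

From now on $F=\{x\}$.

**Lemma 6.** *Under $\mathbb N^n$, give each cut subtree $J$ the index*
$$z_J=\lim_{\varepsilon\to0}\frac{\#\{\text{cut subtrees before }J\text{ with mass}>\varepsilon\}}{N(\sigma>\varepsilon)}.$$
*Given $e=\mathrm{tr}_0\omega$, the pairs $(z_J,\omega_J)$ form a Poisson forest on $[0,Z]$.*

*Proof.* The right side of (11) is now a product measure with second factor $\mathbb N_x$.

List in order the cut subtrees with mass greater than $\varepsilon$. A cut subtree $J$ is the $j$-th term exactly when $\sigma(\omega_J)>\varepsilon$ and $j-1$ such subtrees precede $a_J$ in $\omega^J$. The pair $(\omega^J,a_J)$ then determines $e$, the length of the list and its other terms. So, given these, the $j$-th term has law $\mathbb N_x(\,\cdot\mid\sigma>\varepsilon)$.

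By Proposition 5(iii), the length of the list is Poisson with mean $ZN(\sigma>\varepsilon)$. The lists are nested as $\varepsilon$ varies, so jointly they have the same law as the lists of a Poisson forest on $[0,Z]$. In such a forest, the law of large numbers recovers the indices by the stated formula. ∎

### Proof of (a)

By Lemma 6, the law of the *ordered* family $\Pi_I$ depends on $e_I$ only through $Z_I$. So (24) holds with this order included in $O_I$. Then $O_I$ determines the contour order of all debuts, and the proof of Theorem 1(c) applies unchanged.

Put $v_r(\theta)=\mathbb N_x(1-e^{-\theta\mathcal X_r})$. Put $u(y,\theta)=\mathbb N_y(1-e^{-\theta\mathcal X_0})$ for $y\ne x$, and $u(x,\theta)=\theta$. By Proposition 5(iii) and (iv),
$$\mathbb N_x[e^{-\theta\mathcal X_{r+r'}}\mid\mathrm{tr}_r\omega]=e^{-\mathcal X_rv_{r'}(\theta)},\qquad\mathbb N_y(1-e^{-\theta\mathcal X_r})=u(y,v_r(\theta)).$$

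By (14), Proposition 5(v) and (7),
$$\mathbb N^*[Z(1-e^{-\theta Z})]=n\Big[e^{-\alpha T}-e^{-\int_0^T\psi'(u(\xi_t,\theta))dt};T<\infty\Big].$$
Hence the function (4), which is finite by (16), satisfies
$$\tilde\psi'(\theta)=\mathsf d\,\psi'(\theta)+n\Big(1-1_{\{T<\infty\}}e^{-\int_0^T\psi'(u(\xi_t,\theta))dt}\Big).$$

The same three results, followed by the exponential formula for the Itô excursion process of $\xi$, give
$$\partial_\theta v_r(\theta)=E_x\Big[e^{-\int_0^{\tau_r}\psi'(u(\xi_t,v_{r-L_t}(\theta)))dt};\tau_r<\infty\Big]=\exp\Big(-\int_0^r\tilde\psi'(v_l(\theta))\,dl\Big).$$
Thus $\partial_\theta v_r=1-\int_0^r\tilde\psi'(v_l)\,\partial_\theta v_l\,dl$. Integrating from $\theta=0$ gives $v_r(\theta)=\theta-\int_0^r\tilde\psi(v_l(\theta))\,dl$, which is the CSBP equation. ∎

### Proof of (b)

Apply Mecke's theorem to the forest, and then (12). Under counting measure on debuts, the joint distribution of the forest with $I$ deleted and its position marked, and of $e_I$, is a product measure with second factor $\mathbb N^*$.

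Fix $\varepsilon$ with $\mathbb N^*(\sigma>\varepsilon)>0$. This mass is finite by Lemma 4. Infinitely many excursions of the forest have mass greater than $\varepsilon$. Only finitely many of them lie in trees with bounded index, since these trees have finite total mass. So they form a sequence in contour order.

As in Lemma 6, the product form shows that the $j$-th term has law $\mathbb N^*(\,\cdot\mid\sigma>\varepsilon)$ and is independent of the earlier terms. These nested sequences therefore have the same joint law as those of a Poisson measure with intensity $da\otimes\mathbb N^*$. Since $\mathbb N^*$ is infinite and carried by $\{\sigma>0\}$, formula (5) recovers that Poisson measure from the sequences. ∎

### Proof of (c)

Since $\mathsf d=0$, the measure $n$ is infinite. By (14), $\mathbb N^*(Z)=n(e^{-\alpha T};T<\infty)=\infty$. Together with (16), this gives $\mathbb N^*(Z>0)=\infty$.

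From $\mathcal E$, define the spectrally positive Lévy process with Laplace exponent $\tilde\psi$:
$$X_a=\lim_{\varepsilon\to0}\Big(\sum_{A_I\le a}Z_I1_{\{Z_I>\varepsilon\}}-a\big(\tilde\alpha+\mathbb N^*(Z;Z>\varepsilon)\big)\Big).\tag{25}$$
Along $\varepsilon=1/k$, the limit is a.s. locally uniform. Let $\varsigma_z=\inf\{a:X_a=-z\}$, which is a.s. finite.

*Step 1: the tree containing $I$ has index $-\inf_{a<A_I}X_a$.*

Fix $z>0$, and let $D_z$ be the supremum of $A_I$ over the debuts of trees with index at most $z$. Every tree has debuts, and the indices are dense. So these debuts are exactly those with $A_I\le D_z$.

By (a), $Y_r=\sum_{z_i\le z}\mathcal X_r(\omega_i)$ is a $\tilde\psi$-CSBP started from $z$. The series converges uniformly on $[r_0,\infty)$ for each $r_0>0$. To see this, condition on the truncations at $r_0$ and apply the supermartingale maximal inequality to its tails. By (3), different trees a.s. have no common jump time. So Theorem 1(b) shows that the jumps of $Y$ are the positive $Z_I$ with $A_I\le D_z$.

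By Lamperti's theorem [CLU], $Y$ is a time change of $z+X'$ stopped at its hitting time $\varsigma'$ of 0, where $X'$ has the law of $X$. Thus $X'$ on $[0,\varsigma']$ and $X$ on $[0,D_z]$ have the same jumps, up to order.

Count the jumps larger than $\varepsilon$ and divide by $\mathbb N^*(Z>\varepsilon)\to\infty$. This gives $\varsigma'=D_z$. Formula (25) does not depend on the order of the jumps, so $X_{D_z}=X'_{\varsigma'}=-z$. Hence $D_z\ge\varsigma_z$. But $D_z=\varsigma'$ has the same law as $\varsigma_z$, so $D_z=\varsigma_z$ a.s. Letting $z$ range over the rationals proves the claim.

*Step 2: the genealogy.*

By (12) and Lemma 6, the cut subtrees of a debut $I$ form a Poisson forest on $[0,Z_I]$. Its debuts come immediately after $I$ in contour order. By (5), their clock in that forest is $A_J-A_I$.

Apply Step 1 to this forest. For a debut $J$ after $I$, put
$$z_I(J)=X_{A_I}-\inf_{A_I\le a<A_J}X_a.$$
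If $J\subset I$, then $z_I(J)$ is the index of the cut subtree containing $J$, and this is less than $Z_I$. Otherwise $J$ comes after that whole forest, and $z_I(J)\ge Z_I$. So $\mathcal E$ determines the inclusions between debuts, together with these indices.

*Step 3: an index determines a point of attachment.*

Work under $\mathbb N^n$. A cut subtree $J$ is attached to $e$ at time $p_J=\mathrm{Leb}(C_0\cap[0,a_J])$. We claim that, for a.e. $p\in[0,\sigma(e)]$, the limit
$$\chi_e(p)=\lim_{\varepsilon\to0}\frac{\#\{J:p_J<p,\ \sigma(\omega_J)>\varepsilon\}}{N(\sigma>\varepsilon)}$$
exists and is a function of $(e,p)$.

Sample $s\in C_0$ by Lebesgue measure, let $p$ be the corresponding time of $e$, and decompose along the branch of $s$ using (6). By Proposition 5(iii) and the law of large numbers, the normalized count of cut subtrees in each $\omega_i$ tends to $\mathcal X_0(\omega_i)$. The total normalized count tends to $Z$, which equals $\sum_i\mathcal X_0(\omega_i)$ by Proposition 5(v).

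Fatou's lemma, applied on both sides of $s$, then forces the count on the left to converge to $\sum_{i\text{ left}}\mathcal X_0(\omega_i)$. By Lemma 4, the trees $\mathrm{tr}_0\omega_i$ in this sum are the subtrees of $e$ on the left of the branch of $p$. This proves the claim.

The function $\chi_e$ has a nondecreasing version. For a.e. $p$, we have $z_J\le\chi_e(p)$ if $p_J<p$, and $z_J\ge\chi_e(p)$ if $p_J>p$. By Lemma 6, a.s. no $z_J$ is one of the countably many levels at which $\chi_e$ is flat. Hence
$$p_J=\inf\{p:\chi_e(p)>z_J\}\wedge\sigma(e).$$

*Step 4: gluing.*

By Steps 2 and 3, for any debuts $J\subsetneq I$, the measure $\mathcal E$ determines the time $p_I(J)$ of $e_I$ at which the cut subtree containing $J$ is attached.

Since $\mathsf d=0$, formula (6) shows that a.e. contour time $s$ corresponds to a unique pair $(I,p)$ with $0<p<\sigma(e_I)$. The order of two such pairs is now known:

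- within one excursion, it is the order of $p$;
- for disjoint debuts, it is the order of $A$;
- for $J\subsetneq I$, the pair $(I,p)$ precedes the times of $e_J$ exactly when $p<p_I(J)$.

The time $s$ is the total Lebesgue measure of the pairs in the same tree that precede $(I,p)$.

The path $W_s$ is obtained by concatenating, in ancestral order, the paths of the excursions $e_{I'}$ at times $p_{I'}(I)$ for $I'\supsetneq I$, followed by the path of $e_I$ at time $p$. These pieces cover all but a null set of heights, and right-continuity determines the rest.

So $\mathcal E$ measurably determines the index of each tree and its paths $W_s$ for a.e. $s$. It therefore determines the coordinates used in the proof of Proposition 5(ii), and hence the forest. ∎
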